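\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,algorithm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Local}{\textsc{LocalSearch}}
\newcommand{\Back}{\textsc{BackwardSearch}}
\newcommand{\Strong}{\textsc{StronglyStable}}

\title{Strongly Stable Matchings in $O(m\sqrt{n}\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-sided matching markets whose preference lists may contain ties.
The problem is to compute a \emph{strongly stable} matching, or to decide that
there is none. For $n$ participants and $m$ acceptable pairs, the best known
running time has been the $O(nm)$ bound of Kavitha, Mehlhorn, Michail and Paluch
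from 2004. We give a deterministic algorithm that takes $O(m\sqrt{n}\log n)$
time, both for the marriage problem and for hospitals with arbitrary quotas. This
is within a logarithmic factor of the Hopcroft--Karp bound for bipartite perfect
matching, which is a special case. The result has two parts. First, we reduce the
problem in linear time to an online assignment problem in which clients arrive
and servers lose capacity. Second, we solve that problem in $O(m\sqrt{n}\log n)$
total time, where $n$ counts only the clients that are present simultaneously.
The second part adapts the dovetailing of forward and backward searches that
Chatterjee, Henzinger, Joglekar and Shah used for Markov decision processes with
B\"uchi objectives.
\end{abstract}

\section{Introduction}

\para{Matching with ties.}
In the model of Gale and Shapley~\cite{GS62}, residents are to be assigned to
hospitals, each hospital has a quota, and both sides rank their acceptable
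partners. The \emph{marriage problem} is the case in which all quotas are~1. If
the rankings are strict, then a stable matching exists and can be found in linear
time. In many markets they are not strict. For example, a hospital that ranks
applicants by a score is indifferent between applicants with equal
scores~\cite{Man13}.

\para{Three notions of stability.}
Irving~\cite{Irv94} distinguished three ways to define stability in the presence
of ties. Consider an acceptable pair that is not matched together. \emph{Weak
stability} forbids that both would gain by matching. \emph{Super-stability}
forbids that neither would lose. \emph{Strong stability} forbids that one would
gain and the other would not lose. Weakly stable matchings, and super-stable
matchings when they exist, can be found in linear time~\cite{Man13}. Strong
stability is the one notion for which the known algorithms are much slower.

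\para{Importance of strong stability.}
A weakly stable matching can be upset by a resident who persuades an indifferent
hospital to take him. Super-stability, on the other hand, excludes even changes
that benefit nobody. For these reasons strong stability has been argued to be the
appropriate notion in many applications~\cite{IMS03}. A strongly stable matching
need not exist, so an algorithm must also decide existence.

\para{Previous results.}
Let $n$ be the number of participants and $m$ the number of acceptable pairs.
Irving~\cite{Irv94} solved the marriage problem with complete lists in $O(n^4)$
time. This was extended, with running time $O(m^2)$, to incomplete lists by
Manlove~\cite{Man99} and to general quotas by Irving, Manlove and
Scott~\cite{IMS03}. Kavitha, Mehlhorn, Michail and Paluch~\cite{KMMP07} improved
the bound to $O(nm)$ for the marriage problem, and to $O(m\sum_h q_h)$ for quotas
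$q_h$. Later work obtained $O(nm)$ time for more general tasks, namely
representing all strongly stable matchings~\cite{KPG16} and solving many-to-many
markets~\cite{Kun19}. To our knowledge the $O(nm)$ bound has not been improved,
even for the marriage problem.

If all quotas are~1, every participant has an acceptable partner, and every list
is a single tie, then the strongly stable matchings are exactly the perfect
matchings. This case takes $O(m\sqrt{n})$ time by the algorithm of Hopcroft and
Karp~\cite{HK73}, and almost-linear time by recent flow
algorithms~\cite{CKL22}. These algorithms do not carry over, because they find
many augmenting paths at once. With general preferences, the failure of one search
determines which edges are proposed next, and there can be $\Theta(m)$ failures.

\para{Our contribution.}
We show that $O(m\sqrt{n}\log n)$ time suffices for all preference lists and all
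quotas (Theorem~\ref{thm:main}). The proof has two parts.
\begin{enumerate}
\item We regard every tie of a resident as a \emph{client} and every tie of a
hospital as a \emph{server}. The deletion rules of~\cite{Irv94,Man99,IMS03} then
become an online assignment problem in which clients arrive and capacities
decrease. An old client never gains an edge, and a full server never becomes free.
This monotonicity makes distance labels usable.

\item We solve the online problem in $O(m\sqrt{n}\log n)$ total time. The closest
earlier result is the online matching algorithm of Bosek, Leniowski, Sankowski and
Zych~\cite{BLSZ14}, which takes $O(m\sqrt{N})$ time for $N$ vertices in total. In
our setting $N$ is the number of ties and can be $\Theta(m)$, and for complete
lists $m\sqrt{m}$ is no better than $nm$. Our bound depends instead on the number
of clients present at one time.
\end{enumerate}

\para{The method and its sources.}
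Chatterjee, Henzinger, Joglekar and Shah~\cite{CHJS13} solve Markov decision
processes with B\"uchi objectives by repeatedly removing a set of states that
cannot reach the target. They dovetail forward searches, started at states that
lost an edge, with a backward search from the target. A forward search that closes
is paid for by the set it removes, and complete backward searches are rare.
Lock-step searches of this kind go back to~\cite{ES81,HT96}.

We follow the same plan. The target is the set of free servers, and the forward
search starts at a client who has no server. The new difficulty is that reaching
the target does not end the computation: the path is reversed, and the process
continues. So the backward search must both find paths and remain cheap. We run it
in rounds of doubling cost. Round $j$ treats the clients of degree below $2^j$ from
scratch and the other clients in amortized fashion. A label function that counts
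only clients of ever larger degree makes the expensive rounds rare.

Several ingredients are known. Charging a failed search to deleted edges appears
in~\cite{KMMP07}. Our local search is the usual one with distance
labels~\cite{GT88,AO91}. Lengths that are zero on part of the graph are used
in~\cite{GR98,BPW19}, and doubling degree thresholds in~\cite{CH14}.
Lemma~\ref{lem:long} is a weighted form of the expansion argument of Bernstein,
Holm and Rotenberg~\cite{BHR19}. We prove everything that we use.

\section{Definitions}\label{sec:def}

\para{Markets.}
A \emph{market} is a bipartite graph of \emph{residents} and \emph{hospitals},
with $n$ vertices, $m$ edges and no isolated vertex. Each hospital $h$ has an
integer quota $q_h\ge 1$, and each resident has quota~1. The edges of each vertex
are partitioned into nonempty \emph{ties}, which are listed from best to worst. A
\emph{matching} is a set $M$ of edges that respects all quotas. We write $M(v)$ for
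the set of edges of $M$ at $v$.

\para{Strong stability.}
Let $e\notin M$ be an edge at $v$. The vertex $v$ \emph{wants} $e$ if $|M(v)|$ is
below its quota, or if $e$ lies in a better tie than the worst edge of $M(v)$. It
\emph{accepts} $e$ if it wants $e$, or if $e$ lies in the same tie as the worst edge
of $M(v)$. The edge $e$ \emph{blocks} $M$ if both endpoints accept it and at least
one wants it. A matching with no blocking edge is \emph{strongly stable}. This can
be tested in $O(m)$ time.

\para{Clients and servers.}
An instance of the \emph{online assignment problem} is a bipartite graph of
\emph{clients} and \emph{servers}, with $m$ edges and no isolated vertex. Client
$c$ has degree $d_c\le n$ in this graph. A client is first \emph{waiting}, then
\emph{active}, and possibly later \emph{discarded}. At most $n$ clients are active
at any time.

Each server $s$ has an integer capacity $q(s)\ge 0$ that never increases, and it is
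\emph{deleted} when $q(s)=0$. For a set $W$ of servers let
$q(W)=\sum_{s\in W}q(s)$. For a set $Z$ of clients let $N(Z)$ be the set of
non-deleted servers adjacent to $Z$, and write $N(c)$ for $N(\{c\})$. An
\emph{assignment} maps some of the active clients $c$ to servers in $N(c)$, with at
most $q(s)$ clients at $s$. A non-deleted server is \emph{full} if it has exactly
$q(s)$ clients, and \emph{free} otherwise.

\para{Residual graph and closed sets.}
The \emph{residual graph} has an arc $c\to s$ for each active client $c$ and each
$s\in N(c)$, and an arc $s\to c$ whenever $c$ is assigned to $s$. Let $c_0$ be
active and unassigned. An \emph{augmenting path} is a path from $c_0$ to a free
server. To \emph{flip} it is to assign each of its clients to the next server on
the path. If there is no augmenting path, then the \emph{closed set} of $c_0$ is
the pair $(Z,W)$ of the sets of clients and servers reachable from $c_0$.

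\begin{lemma}\label{lem:closed}
Let $(Z,W)$ be a closed set. Then $W=N(Z)$, and every client assigned to a server
of $W$ lies in $Z$. For every nonempty $W'\subseteq W$, more than $q(W')$ clients
of $Z$ are adjacent to $W'$.
\end{lemma}
\begin{proof}
The first two claims follow from the definition. All servers of $W$ are full, so
$q(W')$ clients of $Z$ are assigned to $W'$. Take a shortest path from $c_0$ to
$W'$. Its last client is adjacent to $W'$, and it is either $c_0$ or assigned to a
server outside $W'$.
\end{proof}

\para{Operations.}
We start with the empty assignment and support the following operations.
\begin{itemize}
\item \emph{Activate} a waiting client, which becomes active and unassigned.
\item \emph{Lower} the capacity of a server. If it now has too many clients, then
exactly the surplus is \emph{evicted} and becomes unassigned.
\item \Search$(c_0)$, for an active unassigned client $c_0$. If there is an
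augmenting path, then flip one. Otherwise return the closed set $(Z,W)$, lower the
capacities in $W$ to $0$, and discard the clients of $Z$.
\end{itemize}
A full server stays full until it is deleted, and a discarded client $c$ has
$N(c)=\emptyset$. Our algorithm for \Search\ uses capacities only to ask whether a
server is free, full or deleted. We assume that the caller answers this question in
constant time, so that it needs to report only activations and evictions.

\section{From Strong Stability to Online Assignment}\label{sec:red}

This section gives the reduction. Its two deletion rules are those
of~\cite{Irv94,Man99,IMS03}, restated in terms of capacities.

\para{The algorithm.}
The clients are the ties of the residents, and the servers are the ties of the
hospitals. Each edge of the market joins the client and the server that contain it.
Each resident has at most one active client. He activates his clients in order of
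preference, and moves to the next one only when the current one is discarded.

When a client is activated, each of its edges with a non-deleted server is
\emph{proposed}. A proposal uses up one place of the hospital as far as all worse
ties are concerned. The pseudocode is Algorithm~\ref{alg:strong}, which we call
\Strong.

\begin{algorithm}[ht]
\caption{\Strong}\label{alg:strong}
\begin{tabbing}
aa\=aaa\=aaa\=aaa\=aaa\=\kill
\>\textbf{Input}: A market.\\
\>\textbf{Output}: A strongly stable matching, or ``none''.\\
\>1. $Q:={}$the set of residents; give every server of each hospital $h$ capacity $q_h$;\\
\>2. \textbf{while} $Q\neq\emptyset$ \textbf{do}\\
\>\>2.1. remove a resident $r$ from $Q$;\\
\>\>2.2. \textbf{if} $r$ has no active client \textbf{then}\\
\>\>\>2.2.1. \textbf{if} $r$ has no waiting client \textbf{then goto} line 2;\\
\>\>\>2.2.2. activate the best waiting client of $r$;\\
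\>\>\>2.2.3. \textbf{for each} edge of this client whose server $s$ is not deleted (a proposal)\\
\>\>\>\>lower by 1 the capacity of every non-deleted server after $s$ in the same list;\\
\>\>\>\>add the residents of evicted clients to $Q$;\\
\>\>2.3. call \Search\ for the active client of $r$;\\
\>\>2.4. \textbf{if} it returns a closed set $(Z,W)$ \textbf{then} add the residents of $Z$ to $Q$;\\
\>3. $M:={}$the edges used by the assignment;\\
\>4. \textbf{if} $M$ is strongly stable \textbf{then return} $M$ \textbf{else return} ``none'';
\end{tabbing}
\end{algorithm}

\para{Invariants.}
Let $a(s)$ be the number of proposed edges in server $s$. Call an edge \emph{live}
if it has been proposed and its server is not deleted. The following hold for each
hospital $h$.
\begin{itemize}
\item[(I1)] The deleted servers of $h$ form a suffix of its list.
\item[(I2)] Every non-deleted server $s$ of $h$ satisfies
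$q(s)=q_h-\sum_{s'\text{ before }s}a(s')$.
\end{itemize}
Line 2.2.3 maintains (I2). Capacities are non-increasing along the list, so this
line also maintains (I1). If $s'$ is a non-deleted server directly after $s$, then
$q(s)-a(s)=q(s')\ge 1$. Hence:
\begin{itemize}
\item[(I3)] Every non-deleted server $s$ of $h$ except the last has $a(s)<q(s)$,
and is therefore free.
\end{itemize}
The servers of a closed set are full, so each is the last non-deleted server of its
hospital. Thus \Search\ maintains (I1) as well.

\para{Correctness and running time analysis.}
We first show that deletions are safe.

\begin{lemma}\label{lem:safe}
Let $M^*$ be strongly stable, and let $s$ be a deleted server of hospital $h$. Then
$|M^*(h)|=q_h$, and all edges of $M^*(h)$ lie in servers before $s$.
\end{lemma}
\begin{proof}
We use induction over the deletions. Suppose the claim holds so far, so that no
edge of $M^*$ has a deleted server. Let $e=rh\notin M^*$ be a live edge, with
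client $c$ and server $s$. The clients of $r$ before $c$ have been discarded, so
they contain no edge of $M^*$. Hence $r$ accepts $e$ with respect to $M^*$. Since
$e$ does not block $M^*$, we obtain two facts.
\begin{itemize}
\item[(a)] The hospital $h$ does not want $e$. That is, $|M^*(h)|=q_h$, and no edge
of $M^*(h)$ lies after $s$.
\item[(b)] If $h$ accepts $e$, then $r$ does not want $e$, and so $c$ contains an
edge of $M^*$.
\end{itemize}

\emph{Case 1: a proposal deletes $s$.} Consider the moment after the proposal and
before the deletions it causes. By (I1) and (I2), the servers before $s$ contain
$q_h$ live edges. If they all belong to $M^*$, then the claim holds for $s$.
Otherwise it follows from (a).

\emph{Case 2: \Search\ returns $(Z,W)$.} Let $s\in W$ be a server of $h$.
Lemma~\ref{lem:closed} gives $a(s)>q(s)$. By (I2), the servers up to and including
$s$ contain more than $q_h$ live edges. One of them is not in $M^*$. By (a),
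$|M^*(h)|=q_h$ and no edge of $M^*(h)$ lies after $s$.

It remains to show that the set $W'$ of servers in $W$ that contain an edge of
$M^*$ is empty. Let $s\in W'$ be a server of $h$. By (a), all $q_h-q(s)$ live edges
before $s$ belong to $M^*$. So $s$ contains at most $q(s)$ edges of $M^*$. Now let
$c\in Z$ be joined to $s$ by the edge $e$, which is live. Either $e\in M^*$, or $h$
accepts $e$, because the worst edge of $M^*(h)$ lies in $s$. By (b), in both cases
$c$ contains an edge of $M^*$. The server of this edge is not deleted, so it lies in
$N(Z)=W$, and hence in $W'$. Therefore at most $q(W')$ clients of $Z$ are adjacent
to $W'$. Lemma~\ref{lem:closed} now gives $W'=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:final}
If a strongly stable matching exists, then the set $M$ in line~3 is a strongly
stable matching.
\end{lemma}
\begin{proof}
Let $a_h$ be the final number of live edges at $h$, and let $t_h=\min(a_h,q_h)$.
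All edges of $M$ are live, so $|M(h)|\le a_h$. If $h$ has a non-deleted server and
$s_h$ is the last one, then by (I2)
\begin{equation}\label{eq:quota}
|M(h)|\le\sum_{s'\text{ before }s_h}a(s')+q(s_h)=q_h .
\end{equation}
So $M$ is a matching, and $|M(h)|\le t_h$ for all $h$.

Let $M^*$ be strongly stable. Fact (a) in the preceding proof shows that
$|M^*(h)|\ge t_h$. If a resident is unmatched in $M$, then all his clients are
discarded, and by Lemma~\ref{lem:safe} he is unmatched in $M^*$. Thus
$|M^*|\le|M|$, and so $|M(h)|=t_h=|M^*(h)|$ for all $h$.

Now let $e=rh\notin M$. Suppose first that the server of $e$ is deleted. Then
$|M(h)|=|M^*(h)|=q_h$ by Lemma~\ref{lem:safe}, and by (I1) all edges of $M(h)$ are
better than $e$. So $h$ does not accept $e$.

Otherwise $r$ is matched in $M$, and $e$ lies in his active client or in a later
one. If it lies in a later one, then $r$ does not accept $e$. If it lies in the
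active one, then $r$ does not want $e$, and $e$ is live. In this case
$a_h>|M(h)|=t_h$, so $|M(h)|=q_h$. Equality in~\eqref{eq:quota} means that all live
edges before $s_h$ belong to $M$. Hence $e$ lies in $s_h$, and $h$ does not want
$e$. In no case does $e$ block $M$.
\end{proof}

For the running time, we do not store the capacities. Each hospital stores its last
non-deleted server $s_h$ and the number $a_h$ of its live edges, and each server
stores $a(s)$. Then $q(s_h)=q_h-a_h+a(s_h)$, and by (I3) all other non-deleted
servers are free. So a proposal takes constant time, plus constant time for each
server it deletes, and it evicts at most one client.

Each edge is proposed at most once, and there are at most $m$ clients. Each call of
\Search\ can be charged to the activation of its client or to an eviction in line
2.2.3. Hence there are at most $2m$ calls. We obtain the following theorem.

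\begin{theorem}\label{thm:red}
Algorithm \Strong\ returns a strongly stable matching if one exists, and ``none''
otherwise. It takes $O(m)$ time plus the time for at most $2m$ calls of \Search.
\end{theorem}

\section{The Dovetailed Search Algorithm}\label{sec:search}

We now implement \Search. We begin with the labels. We then describe a local, a
backward and a forward search, and finally bound the cost of their combination.

\subsection{Labels}

\para{Heavy clients.}
Let $L=\lceil\sqrt{n}\rceil+2$ and $J=\lfloor\log_2 n\rfloor+1$. For $j\ge 0$, a
client $c$ is \emph{$j$-heavy} if $d_c\ge 2^j$. Every client is $0$-heavy, and none
is $J$-heavy. Let $H_j$ be the number of $j$-heavy clients in the whole instance.
For integers $x\ge 0$ define
\[
\varphi_c(x)=
\begin{cases}
x+1 & \text{if $c$ is $\lfloor x/L\rfloor$-heavy,}\\
x & \text{otherwise.}
\end{cases}
\]
The function $\varphi_c$ is non-decreasing. We have $\varphi_c(x)=x+1$ exactly when
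$x<\kappa_c$, where $\kappa_c=L(\lfloor\log_2 d_c\rfloor+1)\le JL$. Thus a client
has length~1 close to the free servers, and length~0 from distance $\kappa_c$ on.

\para{Valid labels.}
Every client and server $v$ has an integer label $\lambda(v)$, which starts at $0$
and never decreases. The labels are \emph{valid} if the following hold.
\begin{itemize}
\item[(L1)] $\lambda(s)=0$ for every free server $s$.
\item[(L2)] $\lambda(c)\le\lambda(s)$ for every residual arc $c\to s$.
\item[(L3)] $\lambda(s)\le\varphi_c(\lambda(c))$ for every residual arc $s\to c$.
\end{itemize}
Activating a client preserves validity, since its label is $0$. Lowering a capacity
preserves validity, since it creates no arc and no free server.

An augmenting path is \emph{tight} if $\lambda(c)=\lambda(s)$ for each of its arcs
$c\to s$. Flipping a tight path preserves validity, because every new arc
$s\to c$ has $\lambda(s)=\lambda(c)\le\varphi_c(\lambda(c))$. We flip only tight
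paths.

\para{Distances.}
Consider a residual walk that ends at a free server. Let $c_1,\dots,c_k$ be the
clients that it enters through an arc, in order. The \emph{value} of the walk is
$\varphi_{c_1}(\varphi_{c_2}(\cdots\varphi_{c_k}(0)\cdots))$, which is $0$ if
$k=0$. Let $\delta(v)$ be the least value of such a walk from $v$, or $\infty$ if
there is none. Then $\delta(s)=0$ for free servers $s$. For active clients $c$ and
full servers $s$,
\begin{equation}\label{eq:delta}
\delta(c)=\min_{c\to s'}\delta(s'),\qquad
\delta(s)=\min_{s\to c'}\varphi_{c'}(\delta(c')),
\end{equation}
where $\varphi_{c'}(\infty)=\infty$. Every finite distance is at most $JL$.
Induction along a walk shows that valid labels satisfy $\lambda\le\delta$.

\begin{lemma}\label{lem:heavy}
If the labels are valid and $\lambda(c_0)\ge(j+1)L$, then every augmenting path
from $c_0$ contains at least $L$ clients that are $j$-heavy.
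\end{lemma}
\begin{proof}
The path has value at least $(j+1)L$. Evaluate it starting at its free end. Each
client adds at most~1. So for each of the $L$ integers $x$ with $jL\le x<(j+1)L$,
some client raises $x$ to $x+1$. This client is $j$-heavy.
\end{proof}

\para{Pointers.}
Every vertex has a pointer into its edge list. The pointer returns to the start of
the list whenever the label of the vertex changes. We maintain two invariants.
\begin{itemize}
\item[(P1)] Every server before the pointer of a client $c$ is deleted or has label
greater than $\lambda(c)$.
\item[(P2)] No client before the pointer of a server $s$ is both assigned to $s$
and of label less than $\lambda(s)$.
\end{itemize}
Raising labels, activating clients and lowering capacities preserve both. So does
flipping a tight path, since a client newly assigned to $s$ has label $\lambda(s)$.

\subsection{The three searches}

\para{Local search.}
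Call a residual arc $c\to s$ \emph{admissible} if $\lambda(s)=\lambda(c)$, and a
residual arc $s\to c$ admissible if $\lambda(c)<\lambda(s)$. The procedure
\Local$(c_0)$ keeps a path of admissible arcs on a stack, which initially contains
only $c_0$. While $\lambda(c_0)<L$, it considers the top vertex $v$ and
distinguishes two cases.
\begin{enumerate}
\item \emph{Case 1: $v$ is a free server.} It returns the path on the stack.
\item \emph{Case 2: otherwise.} It advances the pointer of $v$ to the first
admissible arc out of $v$, and pushes the head of that arc. If there is no such
arc, then it raises $\lambda(v)$ by~1, and pops $v$ unless $v=c_0$.
\end{enumerate}

\begin{lemma}\label{lem:local}
\Local$(c_0)$ preserves validity, (P1) and (P2). It returns a tight augmenting path
or ends with $\lambda(c_0)\ge L$. Its time is $O(L)$ plus a constant for each label
increase and pointer move. It raises labels and advances pointers only at vertices
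of label less than $L$.
\end{lemma}
\begin{proof}
Labels do not increase along the stack, and they drop at every arc out of a server.
So the stack is a path of at most $2L$ vertices, all of label less than $L$. By
(P1) and (P2), a vertex is raised only when it has no admissible arc.

If this vertex is a client $c$, then by (L2) all servers in $N(c)$ have label at
least $\lambda(c)+1$. If it is a server $s$, then $s$ is full, and each of its
clients $c$ has $\lambda(c)\ge\lambda(s)$. Since $\lambda(s)<L$, this gives
$\varphi_c(\lambda(c))\ge\varphi_c(\lambda(s))=\lambda(s)+1$. In both cases the
labels remain valid. Finally, every vertex that is pushed is either raised later or
lies on the final stack.
\end{proof}

\para{Backward search.}
Fix $j\ge 1$ and let $X=(j+1)L$. The procedure \Back$(j)$ computes all distances
below $X$. Here \emph{heavy} means active and $j$-heavy, and \emph{light} means
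active and not $j$-heavy. We can afford to read the edge lists of the light clients.
The lists of the heavy clients are accessed only through their pointers.

The procedure keeps tentative distances $D$. Initially $D(s)=0$ for free servers,
and $D(v)=\infty$ for all other vertices. It first scans the light clients and
builds, for each non-deleted server adjacent to one of them, the list of its light
neighbors.

To \emph{settle} a client $c$ at $x$ from a server $s$ means the following. Set
$D(c):=x$ and record $s$ as the successor of $c$. If $c$ is assigned to a server
$s'$ with $D(s')>\varphi_c(x)$, then set $D(s'):=\varphi_c(x)$ and record $c$ as
the successor of $s'$. For $x=0,1,\dots,X-1$, \emph{level} $x$ consists of two
steps.
\begin{enumerate}
\item While some server $s$ with $D(s)=x$ has an unread list, read the list. Settle
at $x$, from $s$, every client $c$ on it with $D(c)=\infty$.
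\item For every heavy client $c$ with $D(c)=\infty$ and $\lambda(c)=x$, advance the
pointer of $c$ to the first non-deleted server $s$ with $D(s)=x$. If there is one,
then settle $c$ at $x$ from $s$. Otherwise raise $\lambda(c)$ to $x+1$.
\end{enumerate}
At the end it sets $\lambda(v):=\max\{\lambda(v),\min\{D(v),X\}\}$ for every active
client and every full server $v$.

\begin{lemma}\label{lem:back}
\Back$(j)$ preserves validity, (P1) and (P2). Afterwards
$\lambda(v)=\delta(v)$ if $\delta(v)<X$, and $\lambda(v)\ge X$ otherwise. If
$\delta(c_0)<X$, then the successors lead from $c_0$ along a tight augmenting path.
The time is $O(n2^j)$ plus a constant for each label increase and pointer move in
Step~2. These occur only at clients $c$ of label less than $\kappa_c$.
\end{lemma}
\begin{proof}
Every finite $D(v)$ is the value of a walk from $v$, so $D\ge\delta$ throughout. We
prove the following by induction on $x$. When level $x$ begins, $D(v)=\delta(v)$
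for all $v$ with $\delta(v)<x$, and every heavy client with $D(c)=\infty$ has
$x\le\lambda(c)\le\delta(c)$. Moreover, every server before the pointer of such a
client is deleted or has distance greater than $\lambda(c)$. For $x=0$ this follows
from $\lambda\le\delta$ and (P1).

We claim that after Step~1 every server $s$ with $\delta(s)=x$ has $D(s)=x$. We use
induction on the least number of arcs in a walk of value $x$ from $s$. If $s$ is
free, then $x=0$ and the claim holds. Otherwise let $s,c,s'$ be the first vertices
of such a walk with the fewest arcs. By~\eqref{eq:delta} and the monotonicity of
$\varphi_c$ we have $\varphi_c(\delta(c))=x$. If $\delta(c)=x-1$, then $D(s)$
became $x$ when $c$ was settled at the previous level. Otherwise $\delta(c)=x$ and
$\varphi_c(x)=x$. A heavy client has $\kappa_c\ge X>x$, so $c$ is light. The rest of
the walk, from $s'$, has value $x$, and $\delta(s')\ge\delta(c)=x$. By induction
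$D(s')=x$. So the list of $s'$ is read, $c$ is settled at $x$, and $D(s)=x$. This
proves the claim. It follows that Step~1 also settles every light client of
distance $x$.

Now let $c$ be considered in Step~2, so that $\delta(c)\ge x$. All servers in $N(c)$
have distance at least $x$. By the claim, the pointer skips only servers that are
deleted or have distance greater than $x$. Thus $c$ is settled if $\delta(c)=x$, and
is raised to $x+1\le\delta(c)$ otherwise. Every heavy client of distance $x$ has
label $x$ and is considered. This completes the induction.

Consequently $\min\{D,X\}=\min\{\delta,X\}$ at the end. The new labeling is the
pointwise maximum of the old one and $\min\{\delta,X\}$; the increases in Step~2
stay below this bound. The labeling $\min\{\delta,X\}$ is valid
by~\eqref{eq:delta} and $\varphi_c(X)\ge X$. The maximum of two valid labelings is
valid, because each $\varphi_c$ is non-decreasing. The statement about the new
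labels follows from $\lambda\le\delta$. A non-deleted server skipped at level $x$
has distance greater than $x$, so its new label is at least $x+1$. Hence (P1) holds.
No server pointer is advanced, so (P2) holds.

The successor of a vertex received its final value of $D$ earlier than the vertex
itself. So the successors form a path, and it ends at a free server. Along this path
$\lambda=\delta=D$, and each client has the same value as its successor. Hence the
path is tight.

For the time bound, we keep the servers in buckets by $D$ and the heavy clients in
buckets by $\lambda$, as in Dial's algorithm~\cite{Dial69}. There are
$X=O(n2^j)$ buckets, at most $n$ active clients and at most $n$ full servers. The
light clients have fewer than $n2^j$ edges in total. Free servers are not
enumerated; they are only recognized when an edge list is scanned. Each visit to a
heavy client settles it or raises it, and at that moment its label is less than
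$X\le\kappa_c$.
\end{proof}

\para{Forward search.}
The forward search is a plain depth-first search from $c_0$ in the residual graph.
It ignores labels and pointers. One \emph{step} inspects one entry in the edge list
of a client, and the time of the search is proportional to its number of steps. If
it meets a free server, then we switch it off, since its path need not be tight. If
there is no augmenting path, then it finds the closed set $(Z,W)$ in exactly
$\sum_{c\in Z}d_c\le n^2$ steps.

\para{Dovetailing.}
Algorithm~\ref{alg:search} tries the local search first. It then alternates between
the other two searches, and doubles their budgets in each round. The forward search
moves first in every round, so that a small closed set is found before an expensive
backward search is started.

\begin{algorithm}[ht]
\caption{\Search$(c_0)$}\label{alg:search}
\begin{tabbing}
aa\=aaa\=aaa\=aaa\=\kill
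\>\textbf{Input}: An active unassigned client $c_0$.\\
\>\textbf{Effect}: Flips an augmenting path, or removes and returns the closed set of $c_0$.\\
\>1. \textbf{if} \Local$(c_0)$ returns a path \textbf{then} flip it and \textbf{return};\\
\>2. initialize the forward search from $c_0$;\\
\>3. \textbf{for} $j:=1$ \textbf{to} $J$ \textbf{do} (round $j$)\\
\>\>3.1. continue the forward search until it has made $n2^j$ steps in total,\\
\>\>\>or has finished, or is switched off;\\
\>\>3.2. \textbf{if} it has finished without meeting a free server \textbf{then}\\
\>\>\>delete $W$, discard $Z$ and \textbf{return} $(Z,W)$, the set that it reached;\\
\>\>3.3. call \Back$(j)$;\\
\>\>3.4. \textbf{if} $\lambda(c_0)<(j+1)L$ \textbf{then} flip the path of successors and \textbf{return};
\end{tabbing}
\end{algorithm}

\subsection{Correctness and running time analysis}

\begin{lemma}\label{lem:correct}
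Algorithm~\ref{alg:search} implements \Search\ correctly. If it enters round $j$,
then $\lambda(c_0)\ge jL$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:back}, the invariants are preserved and only
tight augmenting paths are flipped. The same lemmas give the bound on
$\lambda(c_0)$. Suppose there is no augmenting path. Since $n2^J>n^2$, the forward
search finishes by round $J$. Suppose there is one. Then line 3.2 never applies,
and $\delta(c_0)\le JL<(J+1)L$. So the test in line 3.4 succeeds by round $J$.
\end{proof}

It remains to show that late rounds are rare. Call a call of \Search\
\emph{$j$-long} if it succeeds and every augmenting path from its client contains at
least $L$ clients that are $j$-heavy. Let
\[
\varepsilon=(2n)^{1/(L-2)}-1=O\Big(\frac{\log n}{\sqrt{n}}\Big).
\]

\begin{lemma}\label{lem:long}
For every $j\ge 0$, at most $\varepsilon H_j$ calls of \Search\ are $j$-long.
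\end{lemma}
\begin{proof}
Let $U$ be the set of clients activated so far, including the discarded ones. For
$Z\subseteq U$, let $\alpha(Z)$ be the number of assigned clients in $Z$ and
$\eta(Z)$ the number of $j$-heavy clients in $Z$. Define
\[
f(Z)=q(N(Z))-\alpha(Z)-\varepsilon\,\eta(Z),\qquad g=\min_{Z\subseteq U}f(Z).
\]
Initially $g=0$. Since $\alpha(Z)\le q(N(Z))$, we always have
$g\ge-\varepsilon H_j$.

The quantity $g$ never increases. An activation only enlarges $U$. Suppose the
capacity of a server $s$ is lowered by $\Delta$, which evicts at most $\Delta$
clients. If $Z$ contains an evicted client, then $s$ was in $N(Z)$, so $q(N(Z))$
drops by $\Delta$ while $\alpha(Z)$ drops by at most $\Delta$. For every other $Z$,
the number $\alpha(Z)$ is unchanged. This also covers a call of \Search\ that fails.
A successful call for $c_0$ lowers $f(Z)$ by~1 if $c_0\in Z$, and leaves it
unchanged otherwise.

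It therefore suffices to show that, at the start of a $j$-long call, $c_0$ belongs
to a minimizer of $f$. Each such call then lowers $g$ by~1.

Let $Y$ be a minimizer of maximum cardinality, and suppose that $c_0\notin Y$. For
every nonempty $B\subseteq U\setminus Y$ we have $f(Y\cup B)>f(Y)$, that is,
\begin{equation}\label{eq:expand}
q\big(N(B)\setminus N(Y)\big)>\alpha(B)+\varepsilon\,\eta(B).
\end{equation}
For $i\ge 1$, let $B_i$ be the set of clients reachable from $c_0$ by a residual walk
that avoids $N(Y)$ and contains at most $i$ occurrences of $j$-heavy clients. Then
$c_0\in B_1\subseteq B_2\subseteq\cdots$. Every other client of $B_i$ is assigned to
a server outside $N(Y)$, so $B_i$ is disjoint from $Y$.

Let $1\le i\le L-1$. No server of $N(B_i)\setminus N(Y)$ is free. Otherwise some
augmenting path would contain fewer than $L$ clients that are $j$-heavy. So these
servers are full. Each of their clients lies in $B_i$, or is a $j$-heavy client of
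$B_{i+1}\setminus B_i$. Hence
\[
q\big(N(B_i)\setminus N(Y)\big)\le\alpha(B_i)+\eta(B_{i+1})-\eta(B_i).
\]
With~\eqref{eq:expand} this gives $\eta(B_{i+1})>(1+\varepsilon)\,\eta(B_i)$. In
particular $\eta(B_2)\ge 1$, and so $\eta(B_L)\ge(1+\varepsilon)^{L-2}=2n$. But $B_L$
consists of active clients, of which there are at most $n$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:time}
In any sequence of operations with $O(m)$ calls of \Search, these calls take
$O(m\sqrt{n}\log n)$ time in total.
\end{lemma}
\begin{proof}
We divide the work into four parts.
\begin{enumerate}
\item \emph{Label increases and pointer moves} in the local search and in Step~2 of
the backward search. A client $c$ does such work only while its label is less than
$\kappa_c$, and a server only while its label is less than $L$. For each value of
its label, a vertex passes over its edge list at most once. The total is
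$O(\sum_c d_c\kappa_c+mL)=O(mL\log n)$.

\item \emph{The rest of the local searches.} By Lemma~\ref{lem:local} this is $O(L)$
per call, and $O(mL)$ in total.

\item \emph{The rest of the calls that fail.} Suppose a call returns $(Z,W)$ in round
$j$. Its forward search costs $O(\sum_{c\in Z}d_c)$. If $j=1$, then no backward
search was run. If $j\ge 2$, then by Lemma~\ref{lem:back} the backward searches cost
$O(n2^{j-1})$. In this case $n2^{j-1}\le\sum_{c\in Z}d_c$, because the forward search
did not finish in round $j-1$. We charge the call to the edges of $Z$. A client is
discarded only once, so the total is $O(m)$.

\item \emph{The rest of the calls that succeed in some round.} A call that succeeds
in round $j$ costs $O(n2^j)$. By Lemmas~\ref{lem:correct} and~\ref{lem:heavy}, it is
$(j-1)$-long. By Lemma~\ref{lem:long} there are at most $\varepsilon H_{j-1}$ such
calls. Moreover,
\[
\sum_{j\ge 1}2^jH_{j-1}=\sum_c\ \sum_{j\ge 1:\,2^{j-1}\le d_c}2^j\le\sum_c 4d_c=4m.
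\]
So the total is $O(\varepsilon nm)$.
\end{enumerate}
Both $mL\log n$ and $\varepsilon nm$ are $O(m\sqrt{n}\log n)$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} give the result on online assignment.
Combined with Theorem~\ref{thm:red}, it yields our main theorem.

\begin{theorem}\label{thm:online}
Consider an instance of the online assignment problem with $m$ edges, client
degrees at most $n$, and at most $n$ clients active at any time. Any $O(m)$ calls
of \Search, interleaved with activations and capacity decreases, can be served
deterministically in $O(m\sqrt{n}\log n)$ total time.
\end{theorem}

\begin{theorem}\label{thm:main}
Given a market with $n$ participants, $m$ acceptable pairs, arbitrary ties and
arbitrary hospital quotas, Algorithm \Strong\ computes a strongly stable matching
or reports that none exists. It is deterministic and takes $O(m\sqrt{n}\log n)$
time.
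\end{theorem}

\begin{remark}
The matching returned is resident-optimal. Each resident is matched in his best tie
that still has a non-deleted server, and is unmatched only if he has no such tie. By
Lemma~\ref{lem:safe}, no strongly stable matching treats him better.
\end{remark}

\section{Conclusion}

We considered the computation of strongly stable matchings, and improved the
$O(nm)$ bound to $O(m\sqrt{n}\log n)$ for the marriage problem and for hospitals
with quotas. The algorithm treats the problem as the repeated removal of sets that
cannot reach a free server. Forward searches find these sets at the cost of their
own edges, and backward searches of doubling cost find the few long augmenting
paths. It uses only lists, stacks and buckets; we have not evaluated it
experimentally. Our bound does not reach the almost-linear time known for bipartite
matching. By Theorem~\ref{thm:red}, any faster implementation of \Search\ would
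carry over directly. It would also be interesting to extend the bound to
many-to-many markets.

\end{document}
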